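\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

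\begin{document}

\title[Water waves with surface tension]{A short proof of well-posedness for the water-wave problem with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ming and Zhang that capillary-gravity water waves over a variable bottom are locally well-posed in any dimension. It rests on one energy identity, which the Fourier truncation of the equations satisfies exactly and in which no commutator has to be computed. No symbolic calculus, tame estimate or iteration scheme is used. For the flat bottom we also recover their zero surface tension limit, with a rate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}

We consider a layer of perfect fluid in irrotational motion, subject to gravity $g>0$ and to surface tension with coefficient $\ka$. At time $t$ it fills the domain
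\[
\Omega_t=\{(X,y)\in\R^d\times\R:\ b(X)<y<\zeta(t,X)\}.
\]
The velocity is $\na_{X,y}\phi$, where $\phi$ is harmonic in $\Omega_t$ and has zero normal derivative on the bottom. Let $\psi$ be the trace of $\phi$ on the free surface, write $\na=\na_X$, and define the Dirichlet--Neumann operator by $G(\zeta)\psi=(\p_y\phi-\na\zeta\cdot\na\phi)|_{y=\zeta}$. The equations of motion for $U=(\zeta,\psi)$ form a Hamiltonian system \cite{Zak}:
\begin{equation}\label{ww}
\p_tU=F(U):=\bigl(G(\zeta)\psi,\ -g\zeta-\cB(U)-\ka\cK(\zeta)\bigr),
\end{equation}
where
\[
\cB(U)=\frac12|\na\psi|^2-\frac{(G(\zeta)\psi+\na\zeta\cdot\na\psi)^2}{2(1+|\na\zeta|^2)},\qquad
\cK(\zeta)=-\na\cdot\frac{\na\zeta}{\sqrt{1+|\na\zeta|^2}}.
\]

For the Cauchy problem with $\ka=0$ we refer to Wu \cite{Wu} in infinite depth and to Lannes \cite{La1} in finite depth. With surface tension, local existence was obtained in various settings by Yosihara \cite{Yo}, Beyer and G\"unther \cite{BG}, Ambrose and Masmoudi \cite{AM}, Schweizer \cite{Sc}, and Coutand and Shkoller \cite{CS}. Ming and Zhang \cite{MZ} treated \eqref{ww} by Nash--Moser iteration. Their key step is a tame commutator estimate, which comes from a cancellation between the symbols of $G(\zeta)$ and of the linearized curvature.

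Several later proofs avoid Nash--Moser iteration. Alazard, Burq and Zuily \cite{ABZ} paralinearize and symmetrize the system. This allows rough bottoms and much lower regularity, which we do not aim at. Rousset and Tzvetkov \cite{RT} differentiate in space and time together, derive a quasilinear system, and add lower order terms to the Hamiltonian energy to cancel some of the commutators; see also \cite[Chapter 9]{La2}. More recently, Shatah and Zeng \cite{SZ2} deduced well-posedness from an abstract theorem. Its proof quasilinearizes the equation by a local diffeomorphism, constructs the linear evolution operators, and concludes by a contraction argument. Our aim is a complete proof that needs none of these reductions.

\subsection{Presentation of the result}

Let $\omega(f,u)=(f_1,u_2)-(f_2,u_1)$ be the symplectic form and $Q_U(u,\wt u)=\omega(F'(U)u,\wt u)$ the Hessian of the Hamiltonian. We approximate \eqref{ww} by the ordinary differential equation $\p_tU=\Pi F(U)$, where $\Pi$ is a Fourier cut-off. A space-time derivative $u=\p^\alpha U$ satisfies
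\[
\p_tu=\Pi\bigl(F'(U)u+\rho\bigr),\qquad \rho:=\p^\alpha[F(U)]-F'(U)\p^\alpha U .
\]
Since $\omega(k,\Pi k)=0$ for every $k$, we get
\begin{equation}\label{key}
\frac d{dt}\Bigl[\frac12Q_U(u,u)+\omega(\rho,u)\Bigr]=\frac12(\p_tQ_U)(u,u)+\omega(\p_t\rho,u).
\end{equation}
We put the \emph{whole} remainder $\rho$ into the energy and never compute it. By the chain rule, $\p_t\rho$ involves only derivatives of $U$ of order at most $|\alpha|$. So the estimate closes once $F'(U)$ is known to depend smoothly on $U$ at the level of the energy space $H^1\times H^{1/2}$. In particular, the subprincipal terms do not have to be identified, and the cut-off produces no error. The energy counts $\p_t$ as one derivative although it costs $3/2$. We recover the missing space regularity after passing to the limit, by a qualitative elliptic bootstrap.

Let $m$ be the least integer larger than $d/2+2$, and set
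\[
M=2m+1,\qquad D=1,\qquad P=3m+10 .
\]
Solutions are always understood to satisfy $\inf(\zeta-b)>0$. The main result is Theorem 1.1 of \cite{MZ}.

\begin{theorem}\label{thm1}
Let $\ka>0$, $b\in C_b^\infty(\R^d)$ and $s>M$. Suppose that $\zeta_0$ and $\na\psi_0$ belong to $H^{s+P}(\R^d)$, and that $\min\{\zeta_0-b,-b\}\ge2h_0$ for some $h_0>0$. Then, for some $T>0$, the system \eqref{ww} has exactly one solution with data $(\zeta_0,\psi_0)$ such that
\[
(\zeta,\psi-\psi_0)\in C^1([0,T];H^{s+D}\times H^{s+D}).
\]
\end{theorem}

The statement in \cite{MZ} has $h_0\ge0$, a misprint for $h_0>0$; see (2.1) there. We also prove Theorem 1.2 of \cite{MZ}, in the following form.

\begin{theorem}\label{thm2}
Let $b=-1$, and let $s$ and $(\zeta_0,\psi_0)$ be as in Theorem \ref{thm1}. There are $\ka_0,T,C>0$ such that, for each $\ka\in[0,\ka_0]$, the system \eqref{ww} has exactly one solution $U^\ka$ on $[0,T]$ in the class of Theorem \ref{thm1}. As $\ka\to0$, the difference $U^\ka-U^0$ tends to zero in $C^1([0,T];H^{s+D}\times H^{s+D})$, and $\sup_{[0,T]}|U^\ka-U^0|_{L^2}\le C\ka$.
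\end{theorem}

\begin{remark}
The closest earlier argument is that of Rousset and Tzvetkov \cite{RT}. We owe to them the use of space-time derivatives with a corrected Hamiltonian energy. Treating capillary waves as an abstract Hamiltonian system goes back to \cite{BG}, and \cite{SZ2} also starts from the smoothness of $F$ and a linearized energy estimate. Converting time regularity into space regularity is a classical device for wave equations \cite{DH}. Our contribution is to apply \eqref{key}, with $\rho$ left unexpanded, directly to the truncated system.
\end{remark}

\begin{remark}
The form $Q_U$ is not coercive uniformly in $\ka$, so Theorem \ref{thm2} needs more structure. For it we combine the good unknown of \cite{La1}, the corrections of \cite{RT,La2}, and the powers of the third order capillary operator used by Shatah and Zeng in \cite{SZ1}.
\end{remark}

\noindent{\bf Organization of the paper.} Section 2 contains the one elliptic lemma we need, and Section 3 applies it to the Dirichlet--Neumann operator. The linear energy estimate is in Section 4. Section 5 completes the proof of Theorem \ref{thm1}. Section 6 is needed only for Theorem \ref{thm2}.

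\subsection{Notation}\leavevmode

-- $(\cdot,\cdot)$ is the $L^2(\R^d)$ pairing, and $\Lambda=(1-\Delta_X)^{1/2}$. We write $H^\si$ for vector valued functions too.

-- $\cX^\si=H^{\si+1}\times H^{\si+1/2}$, with norm $|\cdot|_\si$. The form $\omega$ is bounded on $\cX^{-3/2}\times\cX^0$.

-- $\p_0=\p_t$, $\p_j=\p_{X_j}$, and $\p^\alpha=\p_0^{\alpha_0}\cdots\p_d^{\alpha_d}$ for $\alpha\in\N^{1+d}$. We set $N_0=2m+4$. Note that $m\ge3$.

-- $\Pi_\ep$ is the projection onto the frequencies $|\xi|\le1/\ep$.

-- $\psi_*$ is the convolution of $\psi_0$ with a fixed test function of integral one, and $U_*=(0,\psi_*)$. Thus $\na\psi_*\in H^\infty$ and $\psi_0-\psi_*\in H^{s+P+1}$.

-- Constants may depend on $d,g,b,h_0,\psi_*$ and the regularity indices. Except in Section 6, they may also depend on $\ka$.

\smallskip
Besides traces and interpolation, we use two standard facts about $H^r(\R^d)$, $r>d/2$. First, multiplication is bounded from $H^r\times H^\si$ to $H^\si$ if $|\si|\le r$, and from $C_b^k\times H^\si$ to $H^\si$ if $|\si|\le k$. Second, if $\Phi$ is smooth and $\Phi(0)=0$, then $f\mapsto\Phi(f)$ is $C^\infty$ on $H^r$, and its derivatives of all orders are bounded on bounded sets.

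\section{Elliptic boundary value problems on a strip}

For $r\ge m$ we introduce the open convex subsets of $U_*+\cX^r$
\[
\cU^r_R=\{U=(\zeta,\psi):\ |U-U_*|_r<R,\ \inf(\zeta-b)>1/R\},\qquad \cU^r=\bigcup_{R>0}\cU_R^r .
\]

\begin{definition}
A map from $\cU^r$ to a Banach space is \emph{regular} if it is $C^\infty$ and its derivatives of all orders $\ge0$ are bounded on each $\cU^r_R$. A path $U(t)$ is \emph{smooth} if it is $C^\infty$ with values in every $\cU^r$.
\end{definition}

Products of regular maps are regular. If $L$ is a regular family of invertible operators and $L^{-1}$ is bounded on each $\cU^r_R$, then $L^{-1}$ is regular, because $d(L^{-1})=-L^{-1}(dL)L^{-1}$.

The change of variable $y=Y(X,z):=\zeta+z(\zeta-b)$ maps $\cS=\R^d\times(-1,0)$ onto the fluid domain. It turns the Dirichlet form into
\[
I(\varphi,\theta)=\int_{\cS}\wt P\,\na_{X,z}\varphi\cdot\na_{X,z}\theta,\qquad
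\wt P=\begin{pmatrix}(\zeta-b)\,\mathrm{Id}&-\na Y\\-\na Y^T&\dfrac{1+|\na Y|^2}{\zeta-b}\end{pmatrix}.
\]
The linearization of $\cK$ is
\[
A=-\na\cdot\Gamma\na,\qquad \Gamma=\frac{(1+|\na\zeta|^2)\,\mathrm{Id}-\na\zeta\otimes\na\zeta}{(1+|\na\zeta|^2)^{3/2}} .
\]
The matrices $\wt P$ and $\Gamma$ are symmetric, and uniformly positive on $\cU^r_R$. Since $-b\ge2h_0$, each is a polynomial in $z$ whose coefficients are a fixed element of $C_b^\infty$ (the value at $\zeta=0$) plus a regular map $\cU^r\to H^r$.

We treat three variational problems at once:
\begin{align*}
&\text{(D)}&&\cV=\{\varphi\in H^1(\cS):\varphi|_{z=0}=0\},&&\langle L\varphi,\theta\rangle=I(\varphi,\theta);\\
&\text{(R)}&&\cV=H^1(\cS),&&\langle L\varphi,\theta\rangle=I(\varphi,\theta)+(\varphi|_{z=0},\theta|_{z=0});\\
&\text{(C)}&&\cV=H^1(\R^d),&&L=1+A.
\end{align*}
In each case let $\cV^\si=\Lambda^{-\si}\cV$, and let $\cW^\si$ be the dual of $\cV^{-\si}$. The index $\si$ counts horizontal derivatives only. We add a subscript D or R when the case has to be specified.

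\begin{lemma}\label{ell}
Let $r\ge m$ and $0\le\si\le r$. In each of the three cases, $L:\cV^\si\to\cW^\si$ is an isomorphism, and $L$ and $L^{-1}$ are regular on $\cU^r$.
\end{lemma}

\begin{proof}
The product rule shows that $L$ is regular. It remains to show that $L^{-1}$ exists and is bounded on $\cU^r_R$. For $\si=0$ this follows from the Lax--Milgram theorem and Poincar\'e's inequality.

Suppose it holds for some $\si\le r-1$, and let $L\varphi=\ell\in\cW^{\si+1}$. Let $\delta$ be a horizontal difference quotient and $\varphi^+$ the corresponding translate of $\varphi$. Then $L\,\delta\varphi=\delta\ell-(\delta L)\varphi^+$. The coefficients $\delta\wt P$ or $\delta\Gamma$ of $\delta L$ are bounded in $C_b^\infty+H^{r-1}$, and $r-1>d/2$. So $\delta L$ is bounded from $\cV^\si$ to $\cW^\si$ uniformly in the step. Hence $\delta\varphi$ is bounded in $\cV^\si$, which proves the claim for $\si+1$.

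This gives the claim for $\si=1$, then for $0\le\si\le1$ by interpolation, and then for all $\si\le r$ by repeating the step.
\end{proof}

\section{The Dirichlet--Neumann operator}

For all real $\si$, the trace at $z=0$ maps $\cV_{\rm R}^\si$ to $H^{\si+1/2}$, and $Ef=e^{z\Lambda}f$ is a bounded right inverse. Read on $\cS$, the harmonic extension of $f$ is
\[
f^\flat=Ef-L_{\rm D}^{-1}I(Ef,\cdot).
\]
We define $\psi_*^\flat$ in the same way, with $Ef$ replaced by the function $\psi_*(X)$. Green's formula gives, for $G=G(\zeta)$,
\begin{equation}\label{green}
(Gf,\theta|_{z=0})=I(f^\flat,\theta)\qquad\text{for all }\theta\in H^1(\cS).
\end{equation}

\begin{proposition}\label{DN}
Let $r\ge m$ and $0\le\si\le r$. The following maps are regular on $\cU^r$:
\begin{gather*}
G\in\cL(H^{\si+1/2},H^{\si-1/2}),\qquad G\psi_*\in H^{r-1/2},\qquad F(U)\in\cX^{r-3/2},\\
(1+G)^{-1}\in\cL(H^{\si-1/2},H^{\si+1/2}),\qquad(1+A)^{-1}\in\cL(H^{\si-1},H^{\si+1}).
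\end{gather*}
Moreover $G$ is symmetric, and on $\cU^m_R$
\begin{equation}\label{Gpos}
|f|_{H^{1/2}}^2\le C(R)\bigl((Gf,f)+|f|_{L^2}^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $G$ and $G\psi_*$, use case (D) of Lemma \ref{ell} and the formula $(Gf,k)=I(f^\flat,Ek)$; the form $I$ is bounded on $\cV_{\rm R}^\si\times\cV_{\rm R}^{-\si}$. It follows that $\cB(U)\in H^{r-1/2}$ is regular. So is $\cK(\zeta)\in H^{r-1}$, and hence so is $F$.

By \eqref{green}, the solution of $(1+G)f=k$ is the trace of $L_{\rm R}^{-1}\ell$, where $\ell(\theta)=(k,\theta|_{z=0})$. Thus the two inverses are covered by cases (R) and (C). Finally, $(Gf,k)=I(f^\flat,k^\flat)$ is symmetric, and $(Gf,f)+|f|_{L^2}^2$ controls the square of the $H^1(\cS)$ norm of $f^\flat$.
\end{proof}

The velocity $\na_{X,y}\phi$ at the surface is $(v,Z)$, where
\[
Z=\frac{G\psi+\na\zeta\cdot\na\psi}{1+|\na\zeta|^2},\qquad v=\na\psi-Z\na\zeta .
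\]
Both are regular from $\cU^r$ to $H^{r-1/2}$. For a variation $u=(\eta,\chi)$ of $U$ we always write
\[
w=\chi-Z\eta .
\]
The next formula is \cite[Theorem 3.20]{La1}. We include a proof for completeness.

\begin{lemma}\label{shape}
On $\cU^m$, the derivative of $U\mapsto G(\zeta)\psi$ in the direction $u$ is $Gw-\na\cdot(v\eta)$.
\end{lemma}

\begin{proof}
By density we may take $U-U_*$ and $u$ in $H^\infty$. Along the path $U+\tau u$, the function $\psi^\flat-\psi_*$ is $C^\infty$ in $\tau$ with values in every $\cV_{\rm R}^\si$. Solving the elliptic equation for $\p_z^2\psi^\flat$, we get the same in every $H^k(\cS)$. So we may differentiate $\phi$ in $\tau$, up to the boundary. The derivative $\dot\phi\in H^1$ is harmonic, has zero normal derivative on the bottom, and has trace $w$ on the surface. Now differentiate the identity $G\psi=-\na\cdot\int_b^\zeta\na\phi\,dy$, and apply the same identity to $\dot\phi$.
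\end{proof}

\section{The linearized water wave equations}

\subsection{The linearized system}

The partial derivatives of $\cB$ with respect to $\na\psi$, $\na\zeta$ and $G\psi$ are $v$, $-Zv$ and $-Z$. Therefore Lemma \ref{shape} gives
\begin{equation}\label{lin}
\begin{aligned}
F_1'(U)u&=Gw-\na\cdot(v\eta),\\
F_2'(U)u&=ZF_1'(U)u-v\cdot\na w-(g+v\cdot\na Z)\eta-\ka A\eta .
\end{aligned}
\end{equation}
By this formula and Proposition \ref{DN}, $F'$ is regular from $\cU^m$ to $\cL(\cX^0,\cX^{-3/2})$. Thus, on $\cU^m_R$,
\begin{equation}\label{multi}
|F^{(l)}(U)[u_1,\dots,u_l]|_{-3/2}\le C(R,l)\,|u_1|_0\,|u_2|_m\cdots|u_l|_m .
\end{equation}
Since $F^{(l)}(U)$ is symmetric, any one of the arguments may play the role of $u_1$.

\begin{remark}\label{transl}
Let $F(x;U)$ be the vector field associated with the bottom $b(\cdot+x)$, $x\in\R^d$. As $b\in C_b^\infty$, the coefficients of $\wt P$ are smooth in $(x,U)$ with bounded derivatives. Hence the maps above are regular jointly in $(x,U)$, by the same proofs. In particular $\p_x^\gamma F$ is bounded in $\cX^{-3/2}$ on $\cU_R^m$, and it satisfies \eqref{multi}.
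\end{remark}

By \eqref{lin}, the form $Q_U(u,\wt u)=\omega(F'(U)u,\wt u)$ equals
\[
(Gw,\wt w)+(\eta,v\cdot\na\wt w)+(\wt\eta,v\cdot\na w)+\bigl((g+v\cdot\na Z)\eta,\wt\eta\bigr)+\ka(\Gamma\na\eta,\na\wt\eta).
\]
It is symmetric, and regular on $\cU^m$ as a bounded form on $\cX^0$. From \eqref{Gpos} and $|(\eta,v\cdot\na w)|\le C|\eta|_{H^{1/2}}|w|_{H^{1/2}}$ we get
\[
Q_U(u,u)\ge c\bigl(|w|_{H^{1/2}}^2+\ka|\na\eta|_{L^2}^2\bigr)-C\bigl(|w|_{L^2}^2+|\eta|_{H^{1/2}}^2\bigr).
\]
For $\ka>0$ the right side is at least $c|u|_0^2-C|u|_{-1/2}^2$, with new constants. By interpolation,
\begin{equation}\label{coer}
Q_U(u,u)\ge c|u|_0^2-C|u|_{-3/2}^2\qquad\text{on }\cU^m_R .
\end{equation}

\subsection{The energy estimate}

Until the end of Section 5 we assume $\ka>0$. Throughout, $T\le1$.

\begin{proposition}\label{energy}
Let $U\in C^1([0,T];\cU^m_R)$ with $|\p_tU|_m\le R$, and let $\Pi$ be $\Pi_\ep$ or the identity. Suppose that $u\in C^1([0,T];\cX^0)$, $\rho\in C^1([0,T];\cX^{-3/2})$ and $f\in C([0,T];\cX^0)$ satisfy
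\[
\p_tu=\Pi\bigl(F'(U)u+\rho\bigr)+f .
\]
Then, with $C=C(R)$ independent of $\Pi$,
\[
|u(t)|_0\le C\Bigl(|u(0)|_0+|\rho(0)|_{-3/2}+\int_0^t\bigl(|\p_t\rho|_{-3/2}+|f|_0\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{coer}, for $\lambda=\lambda(R)$ large the quantity
\[
e=\tfrac12Q_U(u,u)+\omega(\rho,u)+\lambda\bigl(|u|_{-3/2}^2+|\rho|_{-3/2}^2\bigr)
\]
is equivalent to $|u|_0^2+|\rho|_{-3/2}^2$. Put $k=F'(U)u+\rho$, so that $|k|_{-3/2}\le C\sqrt e$. Then
\[
Q_U(u,\p_tu)+\omega(\rho,\p_tu)=\omega(k,\Pi k+f)=\omega(k,f).
\]
The other terms of $e'$ are $\frac12(\p_tQ_U)(u,u)$, $\omega(\p_t\rho,u)$ and the derivative of the term in $\lambda$. Since $|\p_tu|_{-3/2}\le C\sqrt e+|f|_0$, we obtain
\[
e'\le Ce+C\sqrt e\,\bigl(|\p_t\rho|_{-3/2}+|f|_0\bigr),
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\begin{corollary}\label{stab}
Let $U,\wt U\in C^1([0,T];\cU^m)$ take values in $\cU_R^{2m}$, with $|\p_tU|_m\le R$. Then
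\[
\sup_{[0,T]}|\wt U-U|_0\le C(R)\Bigl(|\wt U(0)-U(0)|_0+\sup_{[0,T]}|\p_tU-F(U)|_0+\sup_{[0,T]}|\p_t\wt U-F(\wt U)|_0\Bigr).
\]
\end{corollary}

\begin{proof}
Let $u=\wt U-U$. Taylor's formula for $F:\cU_R^m\to\cX^{m-3/2}\subset\cX^0$ and interpolation give
\begin{equation}\label{quad}
|F(\wt U)-F(U)-F'(U)u|_0\le C|u|_m^2\le C|u|_0|u|_{2m}\le C|u|_0 .
\end{equation}
Apply Proposition \ref{energy} with $\Pi=\mathrm{Id}$ and $\rho=0$, and then Gronwall's lemma.
\end{proof}

\section{The nonlinear equations}

\subsection{Construction of a solution}

\begin{proposition}\label{exist}
Let $N_1\ge N_0$ and $U_0\in\cU^{m+3N_1/2}$, with $\zeta_0-b\ge2h_0$. Then \eqref{ww} has a solution $U\in C^{N_1-m-1}([0,T];\cU^m)$ with $U(0)=U_0$. The time $T>0$ is independent of $N_1$, and depends on $U_0$ only through $h_0$ and a bound for $|U_0-U_*|_{m+3N_0/2}$.
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{The truncated system.} Let $U_{0,\ep}=U_*+\Pi_\ep(U_0-U_*)$, with $\ep$ so small that its depth is at least $3h_0/2$. The problem
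\[
\p_tU=\Pi_\ep F(U),\qquad U(0)=U_{0,\ep},
\]
is an ordinary differential equation in $U_*+\Pi_\ep L^2$. It has a smooth solution $U=U_\ep$, which continues as long as it stays in some $\cU^m_R$. Set
\[
\|U\|_N=1+|U-U_*|_0+\sum_{1\le|\alpha|\le N}|\p^\alpha U|_0 .
\]
We have $\p_t^{j+1}U=\Pi_\ep\p_t^j[F(U)]$, and $F:\cU^r\to\cX^{r-3/2}$ is regular. So induction on $j$ shows that, uniformly in $\ep$,
\begin{equation}\label{init}
|\p_t^jU(0)|_{r-3j/2}\le C(|U_0-U_*|_r)\qquad\text{if }j\ge1\text{ and }r-3j/2\ge m .
\end{equation}
In particular $\|U(0)\|_N\le C(|U_0-U_*|_{m+3N/2})$ for $N\le N_1$.

{\bf Step 2.} \emph{The a priori estimate.} Let $N\ge N_0$, and suppose that $\|U\|_{N-1}\le R$ and $\zeta-b\ge h_0$ on an interval $[0,T']\subset[0,1]$. We claim that on this interval
\begin{equation}\label{apriori}
\|U(t)\|_N\le C(N,R)\,\|U(0)\|_N .
\end{equation}
Let $|\alpha|=N$ and $\rho=\p^\alpha[F(U)]-F'(U)\p^\alpha U$. In the notation of Remark \ref{transl}, the translate of $F(U)$ by $x$ is $F(x;U(\cdot+x))$. By the chain rule in $(t,x)$, both $\rho$ and $\p_t\rho$ are therefore finite sums of terms
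\[
\p_x^\gamma F^{(l)}(U)[\p^{\beta_1}U,\dots,\p^{\beta_l}U],\qquad l\ge0,\quad|\beta_1|\ge\dots\ge|\beta_l|\ge1,\quad\sum_i|\beta_i|\le N+1,
\]
with $|\beta_1|\le N-1$ in $\rho$ and $|\beta_1|\le N$ in $\p_t\rho$. For $i\ge2$ we have $|\beta_i|\le(N+1)/2\le N-1-m$, so $|\p^{\beta_i}U|_m\le CR$. Likewise $|U-U_*|_m+|\p_tU|_m\le CR$. Hence \eqref{multi} gives
\[
|\rho|_{-3/2}\le C(N,R),\qquad|\p_t\rho|_{-3/2}\le C(N,R)\|U\|_N .
\]
Apply Proposition \ref{energy} to $u=\p^\alpha U$ with $f=0$, and sum over $\alpha$. Since $\|U(0)\|_N\ge1$, we get $\|U(t)\|_N\le C\|U(0)\|_N+C\int_0^t\|U\|_N$, and \eqref{apriori} follows.

{\bf Step 3.} \emph{A uniform time.} Let $R_0$ be a bound for $\|U_\ep(0)\|_{N_0}$. As long as $t\le1$, $\|U\|_{N_0-1}\le R_0+1$ and $\zeta-b\ge h_0$, the estimate \eqref{apriori} bounds $\|U\|_{N_0}$. Integrating in time, we find
\[
\|U(t)\|_{N_0-1}\le R_0+C(R_0)t,\qquad\zeta(t)-b\ge\tfrac32h_0-C(R_0)t .
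\]
So these conditions persist on an interval $[0,T]$ determined by $R_0$ and $h_0$. By \eqref{apriori} and induction on $N$, $\|U_\ep\|_{N_1}$ is bounded on $[0,T]$ uniformly in $\ep$.

{\bf Step 4.} \emph{Convergence.} We have $|\p_tU_\ep-F(U_\ep)|_0\le\ep|F(U_\ep)|_1\le C\ep$ and $|U_{0,\ep}-U_0|_0\le C\ep$. By Corollary \ref{stab}, $U_\ep-U_*$ converges in $C([0,T];\cX^0)$, and hence in $C([0,T];\cX^m)$ by interpolation. The limit $U$ solves \eqref{ww}. By weak compactness $\p_t^jU\in L^\infty(0,T;\cX^m)$ for $1\le j\le N_1-m$, which gives the stated regularity.
\end{proof}

\subsection{Regularity in space and proof of Theorem \ref{thm1}}

\begin{lemma}\label{boot}
Let $\si\ge m$ and $j\ge0$. If $U\in C^{j+1}([0,T];\cU^\si)$ solves \eqref{ww}, then $U\in C^j([0,T];\cU^{\si+3/2})$.
\end{lemma}

\begin{proof}
We show that $U\in C^j(\cU^r)$ implies $U\in C^j(\cU^{r+1/2})$ when $\si\le r\le\si+1$. Three applications then prove the lemma.

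The second equation gives $\ka\cK(\zeta)=-\p_t\psi-g\zeta-\cB(U)\in C^j(H^{r-1/2})$. Since $\p_i\cK(\zeta)=A\p_i\zeta$, Proposition \ref{DN} yields
\[
\p_i\zeta=(1+A)^{-1}\p_i\bigl(\zeta+\cK(\zeta)\bigr)\in C^j(H^{r+1/2}),\qquad1\le i\le d.
\]
Thus $\zeta\in C^j(H^{r+3/2})$, and we may apply Proposition \ref{DN} to $G(\zeta)$ with $r+1/2$ in place of $r$. As $\p_t\zeta\in C^j(H^r)$, the first equation gives
\[
\psi-\psi_*=(1+G)^{-1}\bigl(\p_t\zeta+\psi-\psi_*-G\psi_*\bigr)\in C^j(H^{r+1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The data lie in $\cU^{r_0}$, where $r_0=s+P-1=s+3m+9$. Let $N_1$ be the largest integer with $m+3N_1/2\le r_0$. Then $N_1\ge N_0$, and Proposition \ref{exist} provides a solution in $C^{N_1-m-1}([0,T];\cU^m)$. Applying Lemma \ref{boot} $N_1-m-2$ times, we get $U\in C^1([0,T];\cU^\si)$ with
\[
\si=m+\tfrac32(N_1-m-2)>r_0-\tfrac32m-\tfrac92>s+D .
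\]
This is the required regularity. Uniqueness follows from Corollary \ref{stab}, since $H^{s+D}\subset\cX^{2m}$.
\end{proof}

\begin{remark}\label{cont}
If $U_0-U_*\in H^\infty$, then $N_1$ is arbitrary and the solution is smooth. By the last sentence of Proposition \ref{exist}, it continues as a smooth solution as long as $|U-U_*|_{m+3N_0/2}$ stays bounded and the depth stays bounded below by a positive constant.
\end{remark}

\section{Zero surface tension limit}

In this section $b=-1$ and $\ka\le1$, and constants do not depend on $\ka$. The bounds in Proposition \ref{DN}, \eqref{quad} and \eqref{init} are uniform in $\ka$, and \eqref{init} also holds without the cut-off. The problem is now translation invariant. So, along a smooth path $U$ and for $0\le\mu\le d$, the quantities
\[
G_\mu=[\p_\mu,G],\qquad Z_\mu=\p_\mu Z,\qquad v_\mu=\p_\mu v,\qquad\Gamma_\mu=\p_\mu\Gamma
\]
are the derivatives of the regular maps $G,Z,v,\Gamma$ in the direction $\p_\mu U$.

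\subsection{Uniform estimates for the linearized system}

Set
\[
\cT_1=\p_t+\na\cdot(v\,\cdot),\qquad\cT_2=\p_t+v\cdot\na,\qquad a=g+\cT_2Z .
\]
By \eqref{lin}, the equation $\p_tu=F'(U)u+\rho$ is equivalent to
\begin{equation}\label{good}
\cT_1\eta-Gw=\rho_1,\qquad\cT_2w+(a+\ka A)\eta=\rho_2-Z\rho_1 .
\end{equation}
For a pair $W=(\eta,w)$ and $n\in\{0,3,6,\dots\}$, let
\[
|W|_{n,\ka}=|\eta|_{H^n}+\sqrt\ka\,|\eta|_{H^{n+1}}+|w|_{H^{n+1/2}} .
\]
In this subsection $U$ is a smooth path on $[0,T]$ such that
\begin{equation}\label{hyp}
U\in\cU_R^{m+n},\qquad|\p^\beta U|_{m+n}\le R\quad(1\le|\beta|\le2),\qquad a\ge1/R .
\end{equation}
Then $v$, $Z$, $v_\mu$, $Z_\mu$, $a-g$ and $\Gamma-\mathrm{Id}$ are bounded in $H^{m+n-1/2}$, and $\p_\mu a$ is bounded in $L^\infty$.

\begin{lemma}\label{comm}
If $h\in H^{m+n-1/2}$ and $0\le\si\le n$, the norm of $[G,h]$ on $H^{\si+1/2}$ is at most $C(R)|h|_{H^{m+n-1/2}}$.
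\end{lemma}

\begin{proof}
Let $f\in H^{\si+1/2}$. Since $f^\flat\in\cV_{\rm R}^\si$, the linear form
\[
\ell(\theta)=I(hf^\flat,\theta)-I(f^\flat,h\theta)=\int_{\cS}\wt P\na_{X,z}h\cdot\bigl(f^\flat\,\na_{X,z}\theta-\theta\,\na_{X,z}f^\flat\bigr)
\]
is bounded on $\cV_{\rm R}^{-\si-1}$. By Lemma \ref{ell}, $\varphi:=(hf)^\flat-hf^\flat=-L_{\rm D}^{-1}\ell$ lies in $\cV_{\rm D}^{\si+1}$. By \eqref{green}, $([G,h]f,k)=\ell(Ek)+I(\varphi,Ek)$. This is bounded by $C|h|_{H^{m+n-1/2}}|f|_{H^{\si+1/2}}|k|_{H^{-\si-1/2}}$.
\end{proof}

\begin{proposition}\label{unif}
Assume \eqref{hyp}. Let $W=(\eta,w)\in C^1([0,T];H^{n+3})$ solve
\begin{equation}\label{sys}
\cT_1\eta-Gw=p+f_1,\qquad\cT_2w+(a+\ka A)\eta=\sqrt\ka\,\na\cdot q+f_2,
\end{equation}
where $p,q\in C^1([0,T];H^\infty)$. Put $S_n=\sum_{|\gamma|\le1}\bigl(|\p^\gamma p|_{H^{n-1/2}}+|\p^\gamma q|_{H^n}\bigr)$. Then
\[
|W(t)|_{n,\ka}\le C(R)\Bigl(|W(0)|_{n,\ka}+S_n(0)+\int_0^t\bigl(S_n+|f|_{n,\ka}\bigr)\Bigr).
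\]
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{The case $n=0$.} By \eqref{Gpos} and $a\ge1/R$, for $\lambda$ large
\[
e=\tfrac12(Gw,w)+\tfrac12((a+\ka A)\eta,\eta)+(p,w)+\sqrt\ka\,(q,\na\eta)+\lambda\bigl(|w|_{H^{-1}}^2+|p|_{H^{-1/2}}^2+|q|_{L^2}^2\bigr)
\]
is equivalent to $|W|_{0,\ka}^2+|p|_{H^{-1/2}}^2+|q|_{L^2}^2$. We claim that
\[
e'\le Ce+C\sqrt e\,(S_0+|f|_{0,\ka}).
\]
This bound is clear for the terms in which $\p_t$ falls on $G$, $a$, $A$, $p$ or $q$. For $|w|_{H^{-1}}^2$ it follows from the second equation. With $k_1=Gw+p$ and $k_2=(a+\ka A)\eta-\sqrt\ka\,\na\cdot q$, the remaining terms are
\[
(k_1,\p_tw)+(k_2,\p_t\eta)=(k_1,f_2-v\cdot\na w)+(k_2,f_1-\na\cdot(v\eta)).
\]
Those containing $f$, $p$ or $q$ are estimated directly. An integration by parts gives $|((a+\ka A)\eta,\na\cdot(v\eta))|\le Ce$. Finally, by \eqref{green},
\[
(Gw,v\cdot\na w)=I(w^\flat,v\cdot\na w^\flat)=\sum_{j=1}^d\int_{\cS}\Bigl(\p_jw^\flat\,\wt P\na_{X,z}v_j-\tfrac12\p_j(v_j\wt P)\na_{X,z}w^\flat\Bigr)\cdot\na_{X,z}w^\flat,
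\]
which is $O(|w|_{H^{1/2}}^2)$. This proves the claim, and Gronwall's lemma applies.

{\bf Step 2.} \emph{From $n-3$ to $n$.} Apply $GA$ to the first equation and $AG$ to the second. Then $\wt W=(GA\eta,AGw)$ solves \eqref{sys} with $\wt p=GAp$, $\wt q=-\Gamma\na G(\na\cdot q)$ and
\[
\wt f_1=GAf_1+[\cT_1,GA]\eta,\qquad\wt f_2=AGf_2+[\cT_2,AG]w+aGA\eta-AG(a\eta).
\]
The operator $[\p_\mu,G]=G_\mu$ has order one. By Lemma \ref{comm}, the commutators of $G$ with $v$, $a$ and $\Gamma$ have order zero. Summing over repeated indices, we have
\begin{gather*}
[\cT_1,G]=G_0+\p_j[v_j,G]+G_jv_j,\qquad[\cT_2,G]=G_0+v_jG_j+[v_j,G]\p_j,\\
[G,A]=\p_i\Gamma_{ij}G_j+\p_i[\Gamma_{ij},G]\p_j+G_i\Gamma_{ij}\p_j .
\end{gather*}
So $[\cT_i,G]$ has order one and $[G,A]$ has order two. The differential operators $[\cT_i,A]$ have order two. It follows that $[\cT_1,GA]$ loses three derivatives on $H^n$ and $H^{n+1}$, and that $[\cT_2,AG]$ loses three derivatives on $H^{n+1/2}$. It also follows that
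\[
aGA-AGa=a[G,A]+[a,A]G+A[a,G]
\]
maps $H^n$ to $H^{n-2}$. Therefore
\[
|\wt f|_{n-3,\ka}\le C\bigl(|f|_{n,\ka}+|W|_{n,\ka}\bigr),\qquad\wt S_{n-3}\le CS_n .
\]
By Proposition \ref{DN}, $(1+G)(1+A)$ and $(1+A)(1+G)$ are isomorphisms of order three. They differ from $GA$ and $AG$ by operators of order two. By interpolation, $|W|_{n,\ka}$ is thus equivalent to $|\wt W|_{n-3,\ka}+|W|_{n-3,\ka}$. Apply the estimate at level $n-3$ to $W$ and $\wt W$, and then Gronwall's lemma.
\end{proof}

\subsection{Uniform estimates for the nonlinear system}

For a smooth solution $U$ of \eqref{ww}, let $W_\alpha=(\eta_\alpha,w_\alpha)=(\p^\alpha\zeta,\p^\alpha\psi-Z\p^\alpha\zeta)$ and
\[
J_N=1+|U-U_*|_{H^n}+\sum_{1\le|\alpha|\le N}|\p^\alpha U|_{H^n},\qquad E_N=J_{N-1}+\sum_{|\alpha|=N}|W_\alpha|_{n,\ka}.
\]

\begin{proposition}\label{unifnl}
Let $N\ge N_0$. If $J_{N-1}\le R$, $\zeta+1\ge1/R$ and $a\ge1/R$ on $[0,T]$, then $J_N(t)+E_N(t)\le C(N,R)E_N(0)$ on $[0,T]$.
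\end{proposition}

\begin{proof}
Since $N/2+m+1\le N-1$, we have $|\p^\beta U|_{m+n}\le CR$ for $1\le|\beta|\le N/2$. So \eqref{hyp} holds with a larger $R$, and $J_N\le CE_N$. Let $|\alpha|=N$. By the chain rule, $W_\alpha$ solves \eqref{good} with
\[
\rho=\sum_{\mu=0}^d\alpha_\mu\rho^\mu+\rho',\qquad\rho^\mu=F''(U)[\p_\mu U,\p^{\alpha-e_\mu}U].
\]
Here $\rho'$ is a sum of terms $F^{(l)}(U)[\p^{\beta_1}U,\dots,\p^{\beta_l}U]$ with $|\beta_1|\le N-2$, and $|\beta_i|\le N/2$ for $i\ge2$. By \eqref{lin} and Proposition \ref{DN}, the $H^{n+1}$ norm of such a term is at most
\[
C\bigl(|\p^{\beta_1}U|_{H^{n+2}}+\ka|\p^{\beta_1}\zeta|_{H^{n+3}}\bigr)\le CE_N .
\]

Now let $\beta=\alpha-e_\mu$. Differentiating the coefficients in \eqref{lin}, including the $Z$ contained in $w$, we find
\begin{align*}
\rho_1^\mu&=G_\mu w_\beta-G(Z_\mu\eta_\beta)-\na\cdot(v_\mu\eta_\beta),\\
\rho_2^\mu-Z\rho_1^\mu&=\ka\na\cdot(\Gamma_\mu\na\eta_\beta)+Z_\mu Gw_\beta-v_\mu\cdot\na w_\beta-(Z_\mu\na\cdot v+v_\mu\cdot\na Z)\eta_\beta .
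\end{align*}
Since $\p_\nu w_\beta=w_{\beta+e_\nu}-Z_\nu\eta_\beta$ for $0\le\nu\le d$, we have
\[
|\eta_\beta|_{H^{n+1}}+\sum_{|\gamma|\le1}\bigl(\sqrt\ka\,|\p^\gamma\eta_\beta|_{H^{n+1}}+|\p^\gamma w_\beta|_{H^{n+1/2}}\bigr)\le CE_N .
\]
Take $p=\sum_\mu\alpha_\mu G_\mu w_{\alpha-e_\mu}$ and $q=\sqrt\ka\sum_\mu\alpha_\mu\Gamma_\mu\na\eta_{\alpha-e_\mu}$, and put all the other terms into $f$. Then $W_\alpha$ solves \eqref{sys}, and $S_n+|f|_{n,\ka}\le CE_N$. Proposition \ref{unif} and Gronwall's lemma finish the proof.
\end{proof}

\subsection{The L\'evy condition}

For a solution with data $U_0$, the value of $a$ at $t=0$ is
\[
a(U_0,\ka)=g+Z'(U_0)F(U_0)+v\cdot\na Z .
\]
This is a continuous function of $(U_0,\ka)\in\cU^{m+3/2}\times[0,1]$ with values in $g+H^{m-1/2}$. It therefore suffices to prove positivity for $\ka=0$. We recall the maximum principle argument of \cite{Wu,La1}.

\begin{proposition}\label{levy}
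For the data of Theorem \ref{thm2}, $\inf a(U_0,0)>0$.
\end{proposition}

\begin{proof}
Take $\ka=0$, and let $\phi(t)$ be the potential associated with $U_0+tF(U_0)$. At $t=0$ set $\cP=-\p_t\phi-\frac12|\na_{X,y}\phi|^2-gy$. As in Lemma \ref{shape}, $\p_t\phi$ and $\na_{X,y}\phi$ belong to $H^{m+1}(\Omega_0)$. Hence $\cP$ is $C^2$ up to the boundary, and $\liminf\cP\ge0$ as $|X|\to\infty$. We compute
\[
\Delta_{X,y}\cP=-|\na_{X,y}^2\phi|^2\le0,\qquad\cP|_{y=\zeta_0}=0,\qquad\p_y\cP|_{y=-1}=-g,\qquad\p_y\cP|_{y=\zeta_0}=-a .
\]
The second identity is the second equation of \eqref{ww}, and the last one follows from $\cT_2\zeta=Z$. A negative minimum of $\cP$ can occur neither in the interior nor on the bottom, so $\cP\ge0$. As $\cP$ is not constant, Hopf's lemma gives $a>0$ everywhere. Finally, $a\to g$ at infinity.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Fix a multiple $n$ of $3$ with $s\le n<s+3$. For $\ka>0$, let $U^{\ka,\ep}$ be the maximal smooth solution of \eqref{ww} with data $U_{0,\ep}$, given by Remark \ref{cont}. By Proposition \ref{levy} there is $c_0>0$ such that, for $\ka\le\ka_0$ and $\ep$ small, we have $a\ge2c_0$ and $\zeta+1\ge3h_0/2$ at $t=0$. Since $r_0-3N_0/2=s+3>n$, \eqref{init} gives a uniform bound $E_{N_0}(0)\le R_0$.

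As long as $t\le1$, $J_{N_0-1}\le R_0+1$, $\zeta+1\ge h_0$ and $a\ge c_0$, Proposition \ref{unifnl} bounds $J_{N_0}$. Then $J_{N_0-1}$, $\zeta$ and $a$ are uniformly Lipschitz in time. So these conditions persist, within the lifespan, up to a time $T$ independent of $\ka$ and $\ep$. By induction on $N$, every $J_N$ stays bounded there for fixed $\ep$. By Remark \ref{cont}, $U^{\ka,\ep}$ therefore exists on $[0,T]$. Since $N_0\ge10$, $U^{\ka,\ep}-U_*$ is bounded in $C([0,T];H^{s+10})$ uniformly in $\ka$ and $\ep$.

Let $\wt U$ be any solution with coefficient $\wt\ka\in[0,1]$ such that $\wt U-U_*\in C^1([0,T];H^{s+1})$, and put $u=\wt U-U^{\ka,\ep}$. As in \eqref{quad},
\[
|\p_tu-F'(U^{\ka,\ep})u|_0\le C|u|_{H^{m+1}}^2+C|\ka-\wt\ka|\le C|u|_{L^2}|u|_{H^{2m+2}}+C|\ka-\wt\ka| .
\]
We have $2m+2<s+1$. So \eqref{good}, Proposition \ref{unif} with $n=0$ and $p=q=0$, and Gronwall's lemma give
\begin{equation}\label{diff}
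\sup_{[0,T]}|\wt U-U^{\ka,\ep}|_{L^2}\le C\bigl(|\wt U(0)-U_{0,\ep}|_0+|\ka-\wt\ka|\bigr).
\end{equation}
Here $C$ depends on $\wt U$ only through $\sup_{[0,T]}|\wt U-U_*|_{H^{s+1}}$ and the minimal depth.

Taking $\wt U=U^{\wt\ka,\wt\ep}$, we see that $U^{\ka,\ep}$ has a limit $U^\ka$ as $\ep\to0$. We also see that $U^\ka$ has a limit $U^0$ as $\ka\to0$, with $\sup_{[0,T]}|U^\ka-U^0|_{L^2}\le C\ka$. By interpolation, both limits hold in $U_*+C([0,T];H^{s+3})$. Since $F$ is continuous from $\cU^{s+2}$ to $\cX^{s+1/2}\subset H^{s+1}$ and affine in $\ka$, the limits solve \eqref{ww}, and the convergence holds in $U_*+C^1([0,T];H^{s+1})$. Finally, \eqref{diff} shows that any solution in this class with data $U_0$ and coefficient $\wt\ka\in[0,\ka_0]$ equals $U^{\wt\ka}$. \qed

\end{document}
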